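# Robust failure of the ellipticity/domination dichotomy for smooth cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove two conjectures of Gourmelon on linear cocycles, in every dimension $d\ge 2$ and every regularity $r>0$. Over a system conjugate to a full shift, we build a $C^r$-open set of cocycles that have no dominated splitting, although all their periodic points have simple Lyapunov spectrum. For $r\ge1$ the base map is the restriction of a $C^\infty$ diffeomorphism. Over a minimal subshift, we build a cocycle without dominated splitting whose projectivization is structurally $C^r$-stable. We also remove the hypothesis on invariant measures from Gourmelon's stability theorem.

## 1. Introduction

A periodic point with non-real eigenvalues is the simplest robust obstruction to a dominated splitting. Gourmelon [G] conjectured that it is the only one for generic $C^r$ cocycles over a factor of a transitive subshift of finite type. He also conjectured that, over any homeomorphism, projective structural $C^r$-stability forces dominated splittings of all indices. He proved both statements for $r=0$. For $r>0$ he used rotation numbers to treat bundles of dimension two on which an orientation is preserved, and he singled out $\mathrm{SL}^\pm(2,\mathbb R)$ as the next case to study.

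We show that his conditions on the bundles are necessary.

- Both conjectures fail for $\mathrm{SL}^\pm(2,\mathbb R)$, and for $\mathrm{SL}(d,\mathbb R)$ with $d\geq3$, for every $r>0$.
- Under his conditions on the bundles, the stability conjecture holds over every homeomorphism.

### 1.1. Periodic data and domination

Over a subshift of finite type, a uniform gap between periodic Lyapunov exponents implies domination for locally constant cocycles (Kassel–Potrie [KP]) and under bunching assumptions (Velozo [V], Backes [Ba]). Velozo showed that this fails for general Hölder cocycles. Bochi [Bo] built cocycles that are not uniformly hyperbolic on a subsystem, but are so on every compact invariant set disjoint from it. Our first example has the same shape. The new difficulty is to obtain an open set of such cocycles.

### 1.2. Decoupling sequences

We design orbits along which every small perturbation cancels itself. This idea comes from quantum control: see the Eulerian decoupling of Viola and Knill [VK], its recursive use by Khodjasteh and Lidar [KL], and the corrected gates of Khodjasteh and Viola [KV]. Bouland and Ozols [BO] use a similar averaging to replace inverses by positive words. Here we must also correct the errors of letters different from the identity, up to a common conjugacy. An arithmetic group provides this.

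### 1.3. Structure of the paper

Section 2 states the results. Section 3 builds the cancelling words, and Section 4 turns them into a rigid cocycle. Section 5 proves the two counterexample theorems. Section 6 contains the remaining proofs.

## 2. Definitions and statement of results

### 2.1. Smooth linear cocycles

Let $T$ be a homeomorphism of a compact subset $X$ of a manifold. A cocycle on the trivial bundle is a continuous map $A\colon X\to \mathrm{GL}(d,\mathbb R)$, and $A^n(x)=A(T^{n-1}x)\cdots A(x)$. It is $C^r$ if it is the restriction of a $C^r$ map; for $0<r<1$ this means $r$-Hölder. In the counterexamples we only use that $C^r$-small maps are small in the Hölder norm of exponent $\min(r,1)$.

An invariant splitting $E\oplus F$ is *dominated of index* $\dim E$ if some iterate expands every unit vector of $F$ at least twice as much as every unit vector of $E$. By [BG, Theorem A], such a splitting of index $i$ exists if and only if the ratio of the $(i+1)$-th smallest to the $i$-th smallest singular value of $A^n(x)$ grows exponentially, uniformly in $x$.

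We write $\operatorname{bol}(M)=\|M\|\,\|M^{-1}\|$, and
$$G=\mathrm{SL}^\pm(2,\mathbb R)\ \text{ if } d=2,\qquad G=\mathrm{SL}(d,\mathbb R)\ \text{ if } d\ge3 .$$

### 2.2. $C^r$-generic cocycles over shifts

A periodic point has *simple Lyapunov spectrum* if the eigenvalues of its return map have pairwise distinct moduli. They are then real. The point is *$i$-elliptic* if the eigenvalues of ranks $i$ and $i+1$ form a non-real pair and the other moduli are simple.

Conjecture 2.5 of [G] concerns homeomorphisms that are factors of transitive subshifts of finite type. It asserts that a $C^r$-open and dense set of cocycles has, for each $i$, a dominated splitting of index $i$ or an $i$-elliptic point.

**Theorem 1.** *Let $d\ge2$ and $r>0$. There are a homeomorphism $T$ of a compact subset $X$ of a Euclidean space, topologically conjugate to a full shift on finitely many symbols, and a $C^r$ cocycle $A\colon X\to G$, such that every $\mathrm{GL}(d,\mathbb R)$-cocycle in a $C^r$-neighborhood of $A$*

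- *has simple Lyapunov spectrum at every periodic point, and*
- *has no dominated splitting of any index.*

*One example serves for all $r\geq1$. In it, $A$ is $C^\infty$ and $T$ is the restriction of a $C^\infty$ diffeomorphism of $\mathbb R^{d^2+4}$.*

So the conjecture fails for all indices at once. In particular, [G, Theorem 2] extends neither to planes without an invariant orientation nor to bundles of higher dimension.

**Remark 2.1.** The set $X$ is not uniformly hyperbolic. We do not settle the dichotomy for Hölder cocycles over a basic hyperbolic set, nor its version for diffeomorphisms [G, Conjecture 2.8].

### 2.3. Dominated splittings and structural stability

The projectivization $\mathbb PA$ is *structurally $C^r$-stable* if, for every $\epsilon>0$ and every $B$ sufficiently $C^r$-close to $A$, some homeomorphism fibering over $\mathrm{Id}_X$ and $\epsilon$-close to the identity conjugates $\mathbb PA$ to $\mathbb PB$. Conjecture 2.12 of [G] asserts that this is equivalent to domination of all indices.

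**Theorem 2.** *Let $d\ge2$. There are a minimal subset $X$ of a linear horseshoe and a locally constant cocycle $\rho\colon X\to G$, without any dominated splitting, with the following property. For every $r>0$, every cocycle $B$ that is $C^r$-close to $\rho$ has the form*
$$B(x)=b(x)\,H(Tx)\,\rho(x)\,H(x)^{-1},$$
*where $b>0$ is scalar, $H$ is continuous, and $H\to I$ uniformly as $B\to\rho$. Hence $\mathbb P\rho$ is structurally $C^r$-stable for every $r>0$.*

In the positive direction we have the following.

**Theorem 3.** *Let $r\ge0$, and let $A$ be a $C^r$ cocycle on a smooth vector bundle, over any homeomorphism of a compact set. If $\mathbb PA$ is structurally $C^r$-stable, then $A$ preserves no continuous orientation on any $2$-dimensional bundle of its finest dominated splitting.*

Domination of all indices implies stability [G, Proposition 2.11]. So [G, Theorem 3] holds without its assumption of an invariant measure of total support. By Theorem 2, neither of its two other assumptions can be dropped.

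### 2.4. Ideas of the proofs

We find substitutions for which a tuple of matrices is a superattracting fixed point modulo conjugacy. On the associated subshift $K$, every Hölder perturbation is then conjugate to the original cocycle. This gives Theorem 2.

For Theorem 1, we cut each sequence outside $K$ into tiles, which are long when the sequence is close to $K$. Along each tile we spread one strongly hyperbolic matrix, in doses that tend to zero near $K$. We make the dose a coordinate of the base, so that smooth perturbations change it only by a small proportion. A slow flow schedules the doses and makes the base map smooth.

## 3. Words that cancel perturbations

### 3.1. An arithmetic group

Put $N=(d+5)!$ and $R=\mathbb Z[1/N]$. Let $\Gamma$ be the group of elements of $G$ with entries in $R$, and $\Gamma_0\subset\Gamma$ the finite subgroup of signed permutation matrices. Let $\mathfrak g=\mathfrak{sl}(d,\mathbb R)$, and let $\Lambda\subset\operatorname{End}(\mathfrak g)$ be the ring generated by $\operatorname{Ad}\Gamma$. On $\Lambda$-modules we write $g$ for $\operatorname{Ad}g$.

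Averaging over the diagonal elements of $\Gamma_0$ projects $\mathfrak g$ onto its diagonal matrices. Averaging over all of $\Gamma_0$ gives
$$\sum_{g\in\Gamma_0}\operatorname{Ad}g=0. \tag{1}$$

Since $R$ is Euclidean, $\Gamma$ is generated by $\Gamma_0$ and the matrices $u_{ij}(\lambda)=I+\lambda E_{ij}$, $\lambda\in R$. It is therefore generated by $\Gamma_0$, $u_{12}(1)$ and $\operatorname{diag}(N,N^{-1},1,\dots,1)$.

We have $R\subset\Lambda$. Indeed, $\operatorname{Ad}u_{ij}(\lambda)-\operatorname{Ad}u_{ij}(-\lambda)=2\lambda\operatorname{ad}E_{ij}$, so $\Lambda$ contains $R\operatorname{ad}E_{ij}$ and the commutators of these operators. One concludes with the Casimir identity
$$d\sum_{i\ne j}\operatorname{ad}E_{ij}\operatorname{ad}E_{ji}+\sum_{i<j}\bigl(\operatorname{ad}[E_{ij},E_{ji}]\bigr)^2=2d^2\,\mathrm{Id}.$$

The next lemma is an integral form of the classical infinitesimal rigidity of $\Gamma$.

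**Lemma 3.1.** *Let $Q$ be a left $\Lambda$-module, and let $\varphi\colon\Gamma\to Q$ satisfy $\varphi(gh)=\varphi(g)+g\varphi(h)$. Then there is $\eta\in Q$ such that $\varphi(g)=(1-g)\eta$ for all $g$.*

*Proof.* Subtracting $(1-g)\eta$ with $\eta=|\Gamma_0|^{-1}\sum_{h\in\Gamma_0}\varphi(h)$, we may assume $\varphi=0$ on $\Gamma_0$. We show that $\varphi=0$.

Let $u=u_{12}(1)$, let $t=\operatorname{diag}(2,\frac12,1,\dots,1)$, and let $s=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\oplus I\in\Gamma_0$. The eigenvalues of $\operatorname{Ad}t$ are among the numbers $2^k$, $|k|\le2$, whose differences are units of $R$. So its spectral projections lie in $\Lambda$ and give a decomposition $Q=\bigoplus_{|k|\le2}Q_k$. The operator $u-1$ raises the index by at least $2$, and $sQ_2=Q_{-2}$.

Since $t$ commutes with the diagonal elements of $\Gamma_0$, they fix $\varphi(t)$. Hence $\varphi(t)\in Q_0$. The relation $tu=u^4t$ gives
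$$(1+u+u^2+u^3-t)\varphi(u)=(1-u^4)\varphi(t)\in Q_2 .$$
On $Q/Q_2$ the operator on the left is triangular, with invertible diagonal entries $4-2^k$, $k\le1$. Thus $y=\varphi(u)$ lies in $Q_2$, and $uy=y$.

The relation $s=u\,(sus^{-1})\,u$ now gives $0=y+usy+sy$. The component in $Q_{-2}$ is $2sy$, so $y=0$.

Finally, for $v=u_{12}(N^{-k})$ we have $0=\varphi(u)=(1+v+\dots+v^{N^k-1})\varphi(v)$. The operator is $N^k$ plus a nilpotent, so $\varphi(v)=0$. These elements and $\Gamma_0$ generate $\Gamma$. ∎

### 3.2. Derivatives of words

Fix a finite symmetric generating set $S_0\supset\Gamma_0$ of $\Gamma$. Our alphabet is $S=S_0\sqcup\{\#\}$. The *value* of a letter is $\bar a=a$ for $a\in S_0$, and $\bar\#=I$. The value and the Fox derivative of a word $w=a_1\cdots a_n$ are
$$\bar w=\bar a_1\cdots\bar a_n,\qquad \partial w=\sum_j \bar a_1\cdots\bar a_{j-1}\,\mathbf e_{a_j}\in\Lambda^S,$$
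where $(\mathbf e_a)$ is the standard basis. Thus $\partial(ww')=\partial w+\bar w\,\partial w'$. A word is *null* if $\bar w=I$ and $\partial w=0$.

Consider the directed graph on $\Gamma_0$ with an edge from $g$ to $gh$, labelled $h$, for all $g,h\in\Gamma_0$. Let $\omega$ be the word read along an Eulerian circuit based at $I$. By (1) it is null.

Insert $\#$ into $\omega$ at the first visit to each vertex. This gives a second null word $\alpha$, which begins with $\#$. All prefixes of $\omega$ and $\alpha$ have values in $\Gamma_0$.

**Lemma 3.2.** *There are $\eta\in\Lambda^S$ and pairwise distinct words $w_a$, $a\in S$, over $S_0$, all of the same length and ending with $\omega$, such that*
$$\bar w_a=\bar a,\qquad \partial w_a=(1-\bar a)\eta .$$

*Proof.* Consider only words over $S_0$ whose length is divisible by $|\omega|$. As $I\in S_0$, they take every value in $\Gamma$. Let $M=\{\partial v:\bar v=I\}$. This set is closed under addition.

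Given $v$ with $\bar v=I$, insert it into $\omega$ once at each vertex $g\ne I$. By (1), the resulting word has derivative $-\partial v$. So $M$ is a group. If $\bar w\bar w'=I$, then $\partial(wvw')-\partial(ww')=\bar w\,\partial v$. So $M$ is a $\Lambda$-submodule.

The formula $\varphi(\bar w)=\partial w+M$ defines a map $\Gamma\to\Lambda^S/M$ as in Lemma 3.1. Hence there is $\eta\in\Lambda^S$ with $\partial w\in(1-\bar w)\eta+M$ for every $w$. Choose $w$ with value $\bar a$ and prefix it with a suitable word of value $I$. This gives $w_a$. Appending Eulerian circuits, of which there are several, ensures the remaining properties. ∎

Define substitutions of constant length by
$$\tau_l(a)=\alpha\,\omega^{2^l}\,w_a\qquad(l\ge0),$$
and put $\rho(a)=\bar a^{-1}$. For a tuple $b=(b_a)\in G^S$, write $b(a_1\cdots a_n)=b_{a_n}\cdots b_{a_1}$. Then $\rho(\tau_l(a))=\rho(a)$. The values of $\rho$ on prefixes of the $\tau_l(a)$ lie in a finite set independent of $l$.

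From now on, $C$, $c$ and the constants in $O(\cdot)$ depend only on our fixed choices and on the Hölder parameter $\theta$ introduced below.

We will use the following estimate repeatedly. Let $P_j=M_{j-1}\cdots M_0$, and let $P'_j$ be the same product with $M_i(I+\zeta_i)$ in place of $M_i$. Then $P_j^{-1}P_j'$ is the ordered product of the matrices $I+P_i^{-1}\zeta_iP_i$. Therefore, for $j\le n$,
$$\|P_j^{-1}P_j'-I\|\le e^\Delta-1,\qquad \Delta=\sum_{i<n}\operatorname{bol}(P_i)\|\zeta_i\|. \tag{2}$$

**Lemma 3.3.** *Suppose $b\in G^S$ satisfies $\|b_a-\rho(a)\|\le\epsilon$ for all $a$, with $2^l\epsilon$ small. Then there is $h=I+O(\epsilon)$ in $\mathrm{SL}(d,\mathbb R)$ such that, for all $a$,*
$$b(\tau_l(a))=h\rho(a)h^{-1}+O(2^l\epsilon^2).$$

*Proof.* Write $b_a=\rho(a)\exp\xi_a$ with $\xi=(\xi_a)\in\mathfrak g^S$. Elements of $\Lambda^S$ act as linear maps $\mathfrak g^S\to\mathfrak g$, and for each fixed word $w$,
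$$b(w)=\rho(w)\bigl(I+\partial w(\xi)+O(\epsilon^2)\bigr).$$
So $b(\alpha)$ and $b(\omega)$ are $I+O(\epsilon^2)$. With $h=\exp(-\eta(\xi))$, Lemma 3.2 gives $b(w_a)=h\rho(a)h^{-1}+O(\epsilon^2)$. Multiply these estimates. ∎

## 4. A rigid cocycle

Let $\sigma$ be the shift on $\Sigma=S^{\mathbb Z}$, and put $\rho(x)=\rho(x_0)$.

### 4.1. Blocks and tiles

Let $W_0^a=a$. Let $W_{l+1}^a$ be the concatenation of the words $W_l^{a'}$ as $a'$ runs through $\tau_l(a)$. An occurrence of $W_l^a$ in a sequence is a *block of level $l$ and letter $a$*. Its length $q_l$ satisfies
$$q_{l+1}/q_l\asymp2^l,\qquad \log q_l\asymp l^2\quad(l\geq1).$$

Two distinct blocks of the same level never overlap. By induction, it suffices to check that $\tau_l(a')$ cannot start strictly inside $\tau_l(a)$. It would have to start at a $\#$, hence inside $\alpha$. Since $|\tau_l(a)|\ge2|\alpha|$, its last $\#$ would then fall inside $\tau_l(a)$, beyond the last $\#$ of that word. This is impossible. It follows that two blocks which meet are nested.

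Let $K$ be the set of sequences that are bi-infinite concatenations of blocks of level $l$, for every $l$. It is nonempty, compact and invariant. It contains no periodic point, because blocks do not overlap.

A block is *framed* if it is immediately preceded and followed by blocks of its own level. Sub-blocks of a framed block are framed. A *tile* is a maximal framed block.

**Lemma 4.1.** *Every $x\notin K$ is partitioned into tiles, and the levels of adjacent tiles differ by at most one. The tile containing $0$ is a locally constant function of $x\in\Sigma\setminus K$, and its level tends to infinity as $x\to K$.*

*Proof.* Blocks of level $0$ are framed. If a position lies in framed blocks of arbitrarily high level, then $x\in K$. This gives the partition.

A tile of level $k\geq1$ is next to another block of level $k$. The nearest sub-block of level $k-1$ of that neighbor is framed, so the adjacent tile has level at least $k-1$.

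The last assertions hold because having $0$ in a framed block of a given level is a clopen condition, satisfied on $K$. ∎

**Lemma 4.2.** *If $x$ has a block of level $l$ and letter $a$ on $[0,q_l)$, then $\rho^{q_l}(x)=\rho(a)$ and*
$$\max_{0\le j\le q_l}\operatorname{bol}\rho^j(x)\le C^{l+1},\qquad \frac1{q_l}\sum_{0\le j<q_l}\bigl(\operatorname{bol}\rho^j(x)\bigr)^2\le C .$$

*Proof.* A partial product at level $l+1$ is a partial product at level $l$ times the value of $\rho$ on a prefix of $\tau_l(a)$. This gives the first bound. All but boundedly many of these prefixes have orthogonal values. So the largest average at level $l+1$ is at most $1+C2^{-l}$ times the largest average at level $l$. ∎

### 4.2. Hölder perturbations

Fix $\theta\in(0,1)$. Let $\|\xi\|_\theta$ be the supremum norm of $\xi\colon\Sigma\to\mathfrak g$ plus its Lipschitz constant for the metric $\theta^{\min\{|i|\,:\,x_i\ne x_i'\}}$. Put $\varepsilon_l=\exp(-(3/2)^l)$.

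**Proposition 4.3.** *Let $B=\rho e^\xi$ with $\|\xi\|_\theta\le\delta$ and $\delta$ small. There are $h_l\in\mathrm{SL}(d,\mathbb R)$ such that, whenever $x$ has a framed block of level $l$ on $[0,q_l)$, the matrices*
$$H_{l,j}(x)=B^j(x)\,h_l\,\rho^j(x)^{-1}\qquad(0\le j\le q_l)$$
*satisfy*
$$\|H_{l,j}(x)-I\|\le C\delta,\qquad \|H_{l,q_l}(x)-h_l\|\le C\delta\varepsilon_l. \tag{3}$$
*Moreover, if $x$ has a framed block of level $l+1$ on $[0,q_{l+1})$, and one of its sub-blocks of level $l$ starts at $p$, then*
$$\|H_{l+1,p+i}(x)-H_{l,i}(\sigma^px)\|\le C^{l+1}\delta\varepsilon_l\qquad(0\le i\le q_l). \tag{4}$$

*Proof.* Let $m_l$ and $n_l$ be the suprema of the two left-hand sides in (3). With $h_0=I$, both are $O(\delta)$ at level $0$. Suppose that $h_l$ is defined, that $m_l\le\frac12$, and that $2^ln_l$ is small. By Lemma 4.2, the partial products of $B$ along framed blocks of level $l$ have $\operatorname{bol}\le C^{l+1}$.

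All words $W_l^a$ share their first and last $q_{l-1}$ symbols, where $q_{-1}=0$. So two sequences having framed blocks of the same level $l$ and letter on $[0,q_l)$ agree on $[-q_{l-1},q_l+q_{l-1})$. By (2), the two products of $B$ along these blocks differ by $O(\vartheta_l)$, where
$$\vartheta_l=\delta\,C^{l+1}q_l\,\theta^{q_{l-1}} .$$
The growth of $q_l$ gives $2^l\vartheta_l\le C\delta\varepsilon_{l+1}$.

Choose one framed block of each letter $a$, and let $b_a$ be the corresponding matrix $h_l^{-1}B^{q_l}h_l$. Then $b_a=\rho(a)+O(n_l)$. Lemma 3.3 gives $h=I+O(n_l)$, and we set $h_{l+1}=h_lh$.

Along a framed block of level $l+1$, replacing each sub-block product by the corresponding $b_a$ costs $O(2^l\vartheta_l)$ in total, by (2). Hence
$$n_{l+1}\le C2^l(n_l^2+\vartheta_l). \tag{5}$$
With $\gamma=\rho^i(\sigma^px)$, the definitions give
$$H_{l+1,p+i}(x)=H_{l,i}(\sigma^px)\;\gamma\,\bigl[h_l^{-1}B^p(x)h_l\,h\,\rho^p(x)^{-1}\bigr]\gamma^{-1}.$$
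The bracket is $I+O(2^ln_l)$ by (2). So the left-hand side of (4) is at most $C^{l+1}n_l$, and
$$m_{l+1}\le m_l+C^{l+1}n_l. \tag{6}$$

The sequence $2^l\varepsilon_l^2/\varepsilon_{l+1}$ is bounded. Choose $C_1$ large, then $\delta$ small. Inequalities (5) and (6) give inductively $n_l\le C_1\delta\varepsilon_l$ and $m_l=O(\delta)$. These bounds also maintain the smallness assumptions. ∎

### 4.3. Slowly varying perturbations

**Proposition 4.4.** *Let $\xi\colon\Sigma\times\mathbb R^3\to\mathfrak g$ be $\delta$-Lipschitz in its second variable, with $\|\xi(\cdot,z)\|_\theta\le\delta$ for all $z$ and $\delta$ small. Suppose that $x$ has a framed block of level $k$ on $[0,q_k)$, and that $z_0,\dots,z_{q_k}$ satisfy*
$$|z_{j+1}-z_j|\le C2^{-k}/q_k. \tag{7}$$
*Then there are matrices $H_j=I+O(\delta)$, $0\le j\le q_k$, such that*
$$H_{j+1}^{-1}\,\rho(x_j)\,e^{\xi(\sigma^jx,z_j)}\,H_j=\rho(x_j)\bigl(I+O(\delta/q_k)\bigr).$$

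*Proof.* Put $l=\lfloor k^{1/3}\rfloor$. Since $\log q_l=O(l^2)$,
$$\varepsilon_l\le C/q_k,\qquad C^{l+1}q_l^2\,2^{-k}=O(1). \tag{8}$$
Apply Proposition 4.3 to each frozen map $\xi(\cdot,z)$. This gives matrices $h_l(z)$ and $H_{l,i}(\cdot\,;z)$.

Suppose $|z-z'|\le Cq_l2^{-k}/q_k$. By (2) and (8), the two frozen products along any framed block of level $l$ differ by $O(\delta/q_k)$. By (3), the matrix $g=h_l(z)^{-1}h_l(z')$ therefore commutes with every element of $\Gamma_0$ up to $O(\delta/q_k)$. By (1), it is that close to a scalar. As $\det g=1$ and $g$ is near $I$, we get
$$h_l(z)-h_l(z')=O(\delta/q_k). \tag{9}$$

For each sub-block of level $l$, starting at $p$, set $H_{p+i}=H_{l,i}(\sigma^px;z_p)$ for $0\le i<q_l$. Set also $H_{q_k}=h_l(z_{q_k})$. If $z_j$ is replaced by $z_p$, the required identity is exact except at the last step of each sub-block. There the error is $O(\delta/q_k)$ by (3), (8) and (9). Restoring $z_j$ adds an error $O(\delta q_l2^{-k}/q_k)=O(\delta/q_k)$. ∎

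## 5. Proofs of the main results

Realize $\Sigma$ as a linear horseshoe of a $C^\infty$ diffeomorphism $f$ of $\mathbb R^2$, through a Hölder embedding $\iota$ with $f\iota=\iota\sigma$.

Multiplying a cocycle by a positive function affects neither domination, nor simplicity, nor the projective action. We therefore normalize perturbations to have determinant $\pm1$. A perturbation of $A$ then has the form $Ae^\xi$, with $\xi$ small and $\mathfrak g$-valued.

We also use that a Lipschitz or Hölder map extends from any subset of a metric space, with comparable norm.

### 5.1. Proof of Theorem 2

Take for $X$ the image under $\iota$ of a minimal subset of $K$. A $C^r$-small perturbation of $\rho$ on $X$ extends to $B=\rho e^\xi$ on $\Sigma$, with $\|\xi\|_\theta\le\delta$ for some $\theta=\theta(r)$.

For $x\in K$, let $-j$ be the start of the block of level $l$ that contains $0$. Put $H_l(x)=H_{l,j}(\sigma^{-j}x)$. These maps are continuous on $K$. By (4) they converge uniformly to a map $H$, and $H=I+O(\delta)$.

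We have $B(x)H_l(x)\rho(x)^{-1}=H_l(\sigma x)$, except at the end of a block, where the error is $O(\delta\varepsilon_l)$. In the limit,
$$B(x)=H(\sigma x)\rho(x)H(x)^{-1}.$$
Finally, $\rho$ has bounded products along arbitrarily long blocks, so it has no dominated splitting. ∎

### 5.2. Proof of Theorem 1

#### 5.2.1. The hyperbolic matrix

**Lemma 5.1.** *There is $Y\in\mathfrak g$ with the following property. Every nonempty product of matrices, each close enough to one of the $\rho(a)e^Y$, has eigenvalues of pairwise distinct moduli.*

*Proof.* In a generic basis, all leading principal minors of all the $\rho(a)$ are nonzero. In such a basis take $Y=m\operatorname{diag}(d-1,d-3,\dots,1-d)$.

As $m\to\infty$, the normalized maps $\bigwedge^i(\rho(a)e^Y)$ tend to rank-one maps with a common kernel and with images outside that kernel. For large $m$, these maps and their small perturbations send a fixed properly convex compact subset of projective space into its interior. By Perron–Frobenius, every product has a simple dominant eigenvalue on each $\bigwedge^i\mathbb R^d$. ∎

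#### 5.2.2. A slow clock

Call *edge* a triple $\mathsf e=(k,a,k')$ with $a\in S$ and $|k-k'|\le1$. A tile of level $k$ and letter $a$, followed by a tile of level $k'$, determines such an edge. So each $x\notin K$ determines a bi-infinite path of edges with nonnegative levels.

We first realize these paths by a flow. In the manifold
$$(\mathbb R^3\setminus\{0\})/(z\sim z/8)\simeq\mathbb S^2\times\mathbb S^1,$$
suspend a linear horseshoe defined on a small square, with branches indexed by $S\times\{-1,0,1\}$. The branch $(a,i)$ is carried by a tube that winds $i$ times around $\mathbb S^1$ and is crossed in time $1$. In dimension three the tubes can be chosen disjoint away from the square.

Lifting gives a smooth vector field $v$ on $\mathbb R^3\setminus\{0\}$ with $v(z/8)=v(z)/8$. It has cross-sections $D_k=8^{-k}D_0$, and a tube from $D_k$ to $D_{k'}$ for each edge $(k,a,k')$. Each bi-infinite path is followed by exactly one orbit, which depends continuously on the path. Let $s\in[0,1]$ be the time coordinate in the tubes.

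The functions $1/\nu$ and $\beta$ below are constant near each section and depend only on $s$ in each tube. We extend them to $\mathbb R^3\setminus\{0\}$ with a scale-invariant cutoff equal to $1$ near these orbits. Tubes that involve negative levels are not used, and we cut the functions off there.

Fix three smooth functions on $[0,1]$:

- $\chi_0$ takes values in $[0,1]$, equals $0$ near $0$, and equals $1$ near $1$;
- $\chi_1\ge0$ is supported in $[\frac13,\frac23]$ and has integral $1$;
- $\chi_2$ takes values in $[0,1]$, vanishes near $0$ and $1$, and equals $1$ on $[\frac13,\frac23]$.

Let $\nu_0=\frac12$, and $\nu_k=q_{k-1}/2$ for $k\geq1$. On the tube $\mathsf e=(k,a,k')$, define
$$\nu=(1-\chi_0)\nu_k+\chi_0\nu_{k'}+L_{\mathsf e}\chi_1,\qquad \beta=k^3\chi_2,$$
where $L_{\mathsf e}$ is chosen so that $\int_0^1\nu\,ds=q_k$. Since $\nu_k,\nu_{k'}\le q_k/2$, we have
$$q_k/2\le L_{\mathsf e}\le q_k,\qquad c\,4^{-k}q_k\le\nu\le Cq_k. \tag{10}$$

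On the shell $|z|\asymp8^{-k}$, consider the field $v/\nu$ and the derivative of $\beta$ along it. Their derivatives of order $n$ are at most $C_n^{k+1}/q_k$. Since $q_k$ grows faster than any exponential, both extend by zero to $C^\infty$ maps on $\mathbb R^3$.

Let $\psi^t$ be the flow of $v/\nu$. It crosses the tube $(k,a,k')$ in time exactly $q_k$. The function
$$\lambda=\exp(\beta\circ\psi^1-\beta)$$
extends to a positive $C^\infty$ function on $\mathbb R^3$, because its logarithm is the integral of that derivative of $\beta$ along the flow.

Suppose that $x$ has a tile of level $k$ on $[0,q_k)$. Let $z(x)\in D_k$ be the point whose orbit follows the path of $x$, and put $z(\sigma^jx)=\psi^j(z(x))$. Put $z=0$ on $K$. By Lemma 4.1, $z\colon\Sigma\to\mathbb R^3$ is continuous, and $z\circ\sigma=\psi^1\circ z$. By (10), the points $z_j=z(\sigma^jx)$ satisfy (7) along the tile.

#### 5.2.3. The base map and the cocycle

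Consider such a tile, with edge $\mathsf e$. Define weights
$$\mu^{\mathsf e}_j=\mu^{\mathsf e}_0\exp\beta(z_j)\quad(0\le j<q_k),\qquad \sum_j\mu_j^{\mathsf e}=1.$$
They depend only on $\mathsf e$ and $j$. By (10), at least half of the crossing time is spent where $\chi_2=1$. Hence
$$\mu_j^{\mathsf e}\le3/q_k,\qquad \mu_0^{\mathsf e}\le3e^{-k^3}. \tag{11}$$
Define $y\colon\Sigma\to\mathfrak g$ by $y=0$ on $K$ and, along each tile,
$$y(\sigma^jx)=\mu_j^{\mathsf e}\,\operatorname{Ad}(\rho^j(x))\,Y\qquad(0\le j<q_k).$$
By Lemma 4.2, $\|y\|\le C^{k+1}/q_k$ on tiles of level $k$. So $y$ is continuous. It satisfies
$$y(\sigma x)=\lambda(z(x))\operatorname{Ad}(\rho(x))\,y(x)+\kappa(z(\sigma x)), \tag{12}$$
where $\kappa$ is defined on $z(\Sigma)$ as follows. At a point of a section lying between the tubes $\mathsf e=(k,a,k')$ and $\mathsf e'$,
$$\kappa=\mu_0^{\mathsf e'}Y-\mu_0^{\mathsf e}\operatorname{Ad}(\rho(a))Y.$$
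Elsewhere $\kappa=0$.

The map $\kappa$ extends to a $C^\infty$ map on $\mathbb R^3$. Indeed, it is constant on the set of points associated with a pair $(\mathsf e,\mathsf e')$. By (10), this set is at distance at least $e^{-C(k+1)^2}$ from the rest of $z(\Sigma)$. By (11), the value there is $O(e^{-(k-1)^3})$. A sum of bump functions therefore gives an extension whose derivatives all tend to zero at the origin faster than any power of $|z|$.

Every $\operatorname{Ad}\rho(a)$ has determinant $1$. So there is a smooth map $P\colon\mathbb R^2\to\mathrm{SL}(\mathfrak g)$ with $P(\iota x)=\operatorname{Ad}\rho(x)$. The formula
$$F(p,z,y)=\bigl(f(p),\ \psi^1(z),\ \lambda(z)P(p)y+\kappa(\psi^1(z))\bigr)$$
defines a $C^\infty$ diffeomorphism of $\mathbb R^2\times\mathbb R^3\times\mathfrak g\simeq\mathbb R^{d^2+4}$.

By (12), the embedding $x\mapsto(\iota x,z(x),y(x))$ conjugates $\sigma$ to the restriction $T$ of $F$ to its image $X$. We identify $X$ with $\Sigma$ and set
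$$A(x)=\rho(x)\,e^{y(x)}.$$
Since $y$ is a coordinate, $A$ is $C^\infty$. Along a tile with edge $\mathsf e=(k,a,k')$, the product telescopes:
$$A^j(x)=\rho^j(x)\exp\Bigl(\sum_{i<j}\mu_i^{\mathsf e}\,Y\Bigr),\qquad A^{q_k}(x)=\rho(a)e^Y. \tag{13}$$

#### 5.2.4. Perturbations

**Proposition 5.2.** *Let $\xi$ be as in Proposition 4.4, and let $B\colon\Sigma\to G$ satisfy*
$$B(x)=\rho(x)\,e^{\xi(x,z(x))}\,e^{y(x)}\bigl(I+O(\delta\|y(x)\|)\bigr). \tag{14}$$
*If $\delta$ is small, then $B$ has simple Lyapunov spectrum at every periodic point and has no dominated splitting.*

*Proof.* Let $x$ have a tile of level $k$ and letter $a$ on $[0,q_k)$. Take the matrices $H_j$ of Proposition 4.4. Since $y$ is bounded and $H_j=I+O(\delta)$, conjugating $e^y$ by $H_j$ changes it by $O(\delta\|y\|)$. Thus
$$H_{j+1}^{-1}B(\sigma^jx)H_j=A(\sigma^jx)(I+\zeta_j),$$
where, by (11),
$$\|\zeta_j\|\le C\delta\bigl(q_k^{-1}+\|y(\sigma^jx)\|\bigr)\le C\delta\,q_k^{-1}\operatorname{bol}\rho^j(x).$$
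By (13) and Lemma 4.2,
$$\sum_{j<q_k}\operatorname{bol}(A^j(x))\,\|\zeta_j\|\le\frac{C\delta}{q_k}\sum_{j<q_k}\bigl(\operatorname{bol}\rho^j(x)\bigr)^2\le C\delta .$$
Estimate (2) now gives $B^{q_k}(x)=\rho(a)e^Y+O(\delta)$, uniformly over all tiles.

A periodic point lies outside $K$, and its tiling is periodic. Its return map is therefore conjugate to a product of tile products. By Lemma 5.1 it has simple Lyapunov spectrum.

On $K$ we have $B=\rho\,e^{\xi(\cdot,0)}$. By Proposition 4.3, the products of $B$ along blocks of all levels are uniformly bounded in $G$. This excludes domination of any index. ∎

*The case $r\ge1$.* A $C^r$-small perturbation is $B=Ae^{\tilde\xi}$, where $\tilde\xi$ has small Lipschitz norm on $X$. Extend $\tilde\xi$ to $\mathbb R^{d^2+4}$, with Lipschitz and supremum norms $O(\delta)$. Put $\xi(x,z)=\tilde\xi(\iota x,z,0)$. Then
$$e^ye^{\tilde\xi(\iota x,z,y)}=e^{\xi(x,z)}e^y\bigl(I+O(\delta\|y\|)\bigr).$$
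This is (14), so Proposition 5.2 applies.

*The case $0<r<1$.* Use instead the embedding $x\mapsto(\iota x,y'(x))$, where $y'=\|y\|^{1/r-1}y$. Let $T$ be the homeomorphism induced by $\sigma$ on its image. The same cocycle $A=\rho e^y$ is $r$-Hölder, since $y=\|y'\|^{r-1}y'$.

Given a small $r$-Hölder map $\tilde\xi$, extend it and put $\xi(x,z)=\tilde\xi(\iota x,0)$. This has small norm $\|\cdot\|_\theta$ for a suitable $\theta$, and
$$\|\tilde\xi(\iota x,y')-\tilde\xi(\iota x,0)\|\le C\delta\|y'\|^r=C\delta\|y\|.$$
So (14) holds again. This proves Theorem 1. ∎

## 6. The rest of the proofs

### 6.1. Proof of Theorem 3

Suppose that $\mathbb PA$ is structurally $C^r$-stable, and that $A$ preserves an orientation on a $2$-dimensional bundle $E$ of its finest dominated splitting. We show that $E$ itself has a dominated splitting, which is a contradiction.

We use the perturbation of [G]. Let $\Pi$ be the projection onto $E$ along the other bundles. Choose a smooth endomorphism $J$ such that $\Pi J|_E$ is close to the positive quarter-turn of $E$. Put $A_t=Ae^{tJ}$, and let $E_t$ be the continuation of $E$. Since $\Pi$ commutes with $A$ and $E_t\to E$,
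$$B_t:=\Pi A_t(\Pi|_{E_t})^{-1}=A|_E\circ\bigl(I+t\,\Pi J|_E+o(t)\bigr).$$
So for small $t>0$, the map $\mathbb PB_t$ turns each line forward by an angle between $t/2$ and $2t$, and then applies $\mathbb PA$. The map $\mathbb PB_{-t}$ does the same backward.

By domination, any orbit of $\mathbb PA_{\pm t}$ that stays in a fixed small neighborhood of $\mathbb PE$ lies in $\mathbb PE_{\pm t}$. The conjugacies given by stability therefore send $\mathbb PE$ onto $\mathbb PE_{\pm t}$. Fix a small $\epsilon\le\pi/20$, then a small $t>0$. The maps $\mathbb PB_{\pm t}$ are conjugate to $\mathbb PA|_E$ by homeomorphisms that move lines by less than $\epsilon$.

Fix $x$ and $n\geq1$, and identify the fibers along the orbit of $x$ with $\mathbb R/\pi\mathbb Z$. Let $a_j$ be lifts of the successive maps $\mathbb PA|_E$, and let $a=a_{n-1}\circ\dots\circ a_0$. Let $b_\pm$ be the compositions of the nearby lifts of $\mathbb PB_{\pm t}$. For small $\epsilon$ and $t$, the conjugacy relations hold for the lifts. Hence
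$$a(\vartheta-\epsilon)-\epsilon\le b_-(\vartheta)\le b_+(\vartheta)\le a(\vartheta+\epsilon)+\epsilon .$$
The circle contains four disjoint arcs of length $2\epsilon$. So we can choose $\vartheta$ with $a(\vartheta+\epsilon)-a(\vartheta-\epsilon)\le\pi/4$. Then $b_+(\vartheta)-b_-(\vartheta)<\pi/2$.

Put $I_0=\{\vartheta\}$. Let $I_j^+$ be $I_j$ enlarged by $t/2$ on each side, and let $I_{j+1}=a_j(I_j^+)$. By monotonicity, $I_n\subset[b_-(\vartheta),b_+(\vartheta)]$. It follows that every $I_j^+$ with $j<n$ has length less than $\pi$.

Each $a_j\colon I_j^+\to I_{j+1}$ is an isometry of Hilbert metrics. The Hilbert diameter of $I_j$ in $I_j^+$ is bounded in terms of $t$ alone. By Birkhoff's contraction theorem, the inclusions $I_j\subset I_j^+$ contract Hilbert metrics by a factor $\tau=\tau(t)<1$.

Thus $a$ sends the middle half of $I_0^+$ to an interval of angular length at most $C(t)\tau^n$. Since $a'\ge1/\operatorname{bol}(A^n|_{E_x})$, we obtain
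$$\operatorname{bol}(A^n|_{E_x})\ge c(t)\,\tau^{-n}$$
for all $x$ and $n$. By [BG, Theorem A], $E$ has a dominated splitting. ∎

### 6.2. Dense periodic points do not give simple spectrum

By [G, Theorem 1], generic cocycles over an infinite factor of a transitive subshift of finite type have a periodic point with simple Lyapunov spectrum. That hypothesis cannot be weakened to density of periodic points, even when the periods are unbounded.

Choose a letter $a$ such that $\rho(a)$ is a quarter-turn in a coordinate plane. Let $X\subset\Sigma$ be the closure of the union of the periodic orbits $(W_l^a)^\infty$, $l\geq 0$. All other points of $X$ lie in $K$, so these are its only periodic orbits. By Proposition 4.3, for every Hölder-small perturbation of $\rho$, each normalized return map is conjugate to a matrix $\rho(a)+O(\delta)$. Every periodic point therefore has non-real eigenvalues.
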